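# Rotational invariance and a sharp coupling principle for arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principle that isotropic spin correlations occur only in pairs is made quantitative for any number of particles of any spin $s$. First, it is shown that every state admits a classical random pairing of its particles with the following property: two particles give opposite results along a random common axis with probability at most $a+(1-a)\Pr(\text{they are paired})$. The constant $a=(4s)!!/(4s+1)!!$ is optimal. This follows from a valence rule which controls all completely monotone functions of the squared total spin of every pair at once. Secondly, the Heisenberg antiferromagnet on any weighted graph is shown to have energy at least $-s^2W-c_sM$, where $W$ is the total weight and $M$ is the largest weight of a matching. Here $c_s=s$, which is optimal, for all $s\ge 8$, and $c_s\le s+\frac1{16}$ for every spin. The optimal forms of both statements were previously known for spin $\frac12$.

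## 1 INTRODUCTION

Two particles in a spin singlet give opposite results along every common axis. O'Hara [1] showed that three two-level particles cannot share perfect correlations of this kind, and called this the coupling principle. It places no restriction on imperfect correlations. For spin $\frac12$, the optimal restriction was conjectured by Apte, Parekh and Sud [2] and proved by Bakshi, Basu, Kothari and Li [3]: whatever correlation exceeds the unentangled level is bounded by a random pairing of the particles.

In this article the problem is treated for higher spin, where a new difficulty appears. A particle of spin $s$ can form $2s$ singlet bonds. For integer $s$, it can give half of them to each of two neighbours. An odd ring of particles can then use all of its bonds, whereas every pairing leaves one particle out.

It will be shown that such rings gain nothing in correlation probability, for any spin. For the correlation function $\langle \mathbf S_i\cdot\mathbf S_j\rangle$ a different argument is needed, which combines frustration with an uncertainty relation. The two arguments can be summarized as follows:

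rotational invariance $\Rightarrow$ at most $2s$ bonds per particle $\Rightarrow$ pairing bound for probabilities;

odd ring of entangled pairs $\Rightarrow$ loss of total correlation $\Rightarrow$ pairing bound for energies.

The results are stated in Section 2 and proved in Sections 3 to 5. They are compared with earlier work in Section 6.

It remains to fix notation. There are $n$ labelled particles of spin $s$, with spin spaces $H_i$ and spin operators $\mathbf S_i$, and $b=2s$. For a set $B$ of particles, $\mathbf S_B=\sum_{i\in B}\mathbf S_i$, and the operator $J_B\ge0$ is defined by $\mathbf S_B^2=J_B(J_B+1)$. Expectations refer to an arbitrary state of $H_1\otimes\dots\otimes H_n$, purified when convenient. Also, $z^+=\max(z,0)$.

Each $H_i$ is regarded as the symmetric subspace of $b$ spin-$\frac12$ *constituents*. For constituents $\alpha,\beta$, put
$$\omega_{\alpha\beta}=|+\rangle|-\rangle-|-\rangle|+\rangle,\qquad \Pi_{\alpha\beta}=\tfrac12|\omega_{\alpha\beta}\rangle\langle\omega_{\alpha\beta}|.$$
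Finally, $\nu_r=|+\rangle^{\otimes r}|-\rangle^{\otimes r}$ is the state of two antiparallel spins of size $r/2$.

## 2 A COUPLING PRINCIPLE

**Definition 1.** The *isotropic correlation probability* $p_{ij}$ is the probability that the spin components of particles $i$ and $j$, measured along a common uniformly random axis, add up to zero. The *excess correlation* is
$$x_{ij}=-\langle\mathbf S_i\cdot\mathbf S_j\rangle-s^2.$$

**Definition 2.** A *pairing*, or matching, is a set of disjoint pairs of particles. The *matching polytope* is the convex hull of the indicator vectors of all pairings.

By Edmonds' theorem [4], a non-negative vector $(z_{ij})$ lies in the matching polytope if and only if
$$\sum_{j\neq i}z_{ij}\le1\ \text{ for all } i,\qquad \sum_{\{i,j\}\subset V}z_{ij}\le\frac{|V|-1}{2}\ \text{ for all } V \text{ of odd size}.\tag{1}$$

For real $r\ge0$, let $a(r)=\int_0^1(1-u^2)^r\,du$. For integer $r$ this is the Wallis number
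$$a(r)=\frac{4^r(r!)^2}{(2r+1)!}=\frac{(2r)!!}{(2r+1)!!}.$$

**Theorem 1 (The Sharp Coupling Principle).** *For every $n$, every $s$ and every state, there is a random pairing $\pi$ such that*
$$p_{ij}\le a(2s)+\bigl(1-a(2s)\bigr)\Pr(\{i,j\}\in\pi)\qquad\text{for all } i\ne j.$$
*Moreover, as the state varies, the convex hull of the vectors with entries $(p_{ij}-a(2s))^+/(1-a(2s))$ is exactly the matching polytope.*

**Theorem 2.** *Let $c_s=s$ if $s=\frac12$ or $s\ge8$, and let $c_s=s+\frac1{16}$ otherwise. For every $n$ and every state, there is a random pairing $\pi$ such that*
$$-\langle\mathbf S_i\cdot\mathbf S_j\rangle\le s^2+c_s\Pr(\{i,j\}\in\pi)\qquad\text{for all } i\ne j.$$

Multiplying by non-negative weights and summing gives the following.

**Corollary 1.** *Let $w_{ij}\ge0$, let $W=\sum_{i<j}w_{ij}$, and let $M$ be the largest weight of a pairing. Then*
$$\sum_{i<j}w_{ij}\,\mathbf S_i\cdot\mathbf S_j\ \ge\ -s^2W-c_sM.$$

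**Remarks:** (i) The thresholds $a(2s)$ and $s^2$ cannot be lowered, whatever $n$-independent coefficient multiplies the probability. Polarize half of the particles up and half down. Then $n^2/4$ pairs attain both thresholds (see Section 4), while a pairing has at most $n/2$ members.

(ii) A singlet has $p_{ij}=1$ and $x_{ij}=s$, so the coefficients $1-a(2s)$ and $s$ cannot be lowered either. When $c_s=s$, the bound of Corollary 1 is attained on every unweighted complete bipartite graph. Indeed, with sides of sizes $p\le q$, the ground energy is $-ps(qs+1)$.

(iii) The principle of [1] is the extreme case of Theorem 1. If particle 1 formed proper or improper singlets with both 2 and 3, local unitaries on 2 and 3 would give $p_{12}=p_{13}=1$. No pairing contains both pairs.

## 3 A VALENCE RULE

**Definition 3.** A smooth real function $f$ on $[0,\infty)$ is *admissible* if $(-1)^kf^{(k)}\ge0$ for $1\le k\le b$. For $0\le m\le b$, its *$m$-bond value* is
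$$\hat f(m)=\langle\nu_{b-m}|f(\mathbf S^2)|\nu_{b-m}\rangle,$$
where $\mathbf S$ is the total spin. In particular, $\hat f(b)=f(0)$.

Thus $\hat f(m)$ is the mean of $f(\mathbf S^2)$ when $m$ pairs of constituents form singlets and the remaining spins are antiparallel.

Fix two particles $i,j$, and write $\mathbf S_{ij}=\mathbf S_i+\mathbf S_j$. For $1\le k\le b$, let $\Theta_k=\Theta_k^{ij}$ be the average of
$$T=\Pi_{\alpha_1\beta_1}\cdots\Pi_{\alpha_k\beta_k}\tag{2}$$
over all choices of distinct constituents $\alpha_1,\dots,\alpha_k$ of $i$ and distinct constituents $\beta_1,\dots,\beta_k$ of $j$. This operator is positive semidefinite and rotationally invariant. It commutes with permutations of the constituents of either particle, and so preserves $H_i\otimes H_j$.

**Lemma 1.** *If $f$ is admissible, then on $H_i\otimes H_j$*
$$f(\mathbf S_{ij}^2)=\gamma_0+\sum_{k=1}^b\gamma_k\Theta_k,\qquad \gamma_1,\dots,\gamma_b\ge0.\tag{3}$$

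**Proof:** Each term of $\Theta_k$ acts on $k$ constituents of $i$. Under rotations of particle $i$ alone, $\Theta_k$ therefore has tensor components of rank at most $k$. The operators on $H_i$ contain each rank $0,\dots,b$ exactly once. Hence the invariant operators on $H_i\otimes H_j$ with this property form a space of dimension $k+1$.

That space contains $1,\mathbf S_{ij}^2,\dots,(\mathbf S_{ij}^2)^k$. These are independent, since $\mathbf S_{ij}^2$ has the $b+1$ distinct eigenvalues
$$t_l=(b-l)(b-l+1),\qquad 0\le l\le b.$$
It follows that $\Theta_k$ is a polynomial of degree at most $k$ in $\mathbf S_{ij}^2$.

The range of (2) has total spin at most $b-k$, so this polynomial vanishes at $t_0,\dots,t_{k-1}$. Also $\Theta_k\ge0$ and $\langle\nu_b|\Theta_k|\nu_b\rangle=2^{-k}\neq0$. Therefore $\Theta_k$ is a positive multiple of $\prod_{l<k}(t_l-\mathbf S_{ij}^2)$.

Newton's interpolation formula gives
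$$f(\mathbf S_{ij}^2)=\sum_{k=0}^b(-1)^kf[t_0,\dots,t_k]\prod_{l<k}(t_l-\mathbf S_{ij}^2).$$
The divided difference $f[t_0,\dots,t_k]$ equals $f^{(k)}(\xi)/k!$ for some $\xi\ge0$, so the coefficients with $k\ge1$ are non-negative. QED

A *bond vector* is a tensor product, over all $nb$ constituents, of factors $\omega_{\alpha\beta}$, called bonds, and factors $|\pm\rangle$. There are finitely many bond vectors, and they span the space of the constituents.

Let $v$ be a bond vector and let $T$ be as in (2). Draw the bonds of $v$ together with the $k$ links $\alpha_1\beta_1,\dots,\alpha_k\beta_k$, and let $\ell$ be the number of closed loops. Contract $v$ with the $k$ vectors $\omega_{\alpha_l\beta_l}$. Each loop gives $\pm2$. Each open chain gives a bond, a factor $|\pm\rangle$, or a scalar $0$ or $1$, in each case up to sign. Hence
$$Tv=0\quad\text{or}\quad Tv=\pm2^{\ell-k}v'\tag{4}$$
for some bond vector $v'$.

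Suppose that no bond of $v$ joins two constituents of the same particle. Then the loops can use only the bonds between $i$ and $j$. The average of $2^{\ell-k}$ over the choices in (2) thus depends only on the number $m$ of these bonds. Call it $\theta_k(m)$.

**Lemma 2.** *With the coefficients of (3), $\ \gamma_0+\sum_k\gamma_k\theta_k(m)=\hat f(m)$.*

**Proof:** Consider particles $i$ and $j$ alone. Let $v_m=\omega^{\otimes m}\otimes\nu_{b-m}$, with all bonds directed from $i$ to $j$. On each constituent of $j$, make the change of basis $|-\rangle\mapsto|+\rangle$, $|+\rangle\mapsto-|-\rangle$. Then $\omega$ becomes $|+\rangle|+\rangle+|-\rangle|-\rangle$, and every unbonded factor of $v_m$ and of $\nu_b$ becomes $|+\rangle$.

In $\langle\nu_b|T|v_m\rangle$, each loop now gives $2$ and each chain gives $1$. Therefore
$$\langle\nu_b|\Theta_k|v_m\rangle=\theta_k(m),\qquad\langle\nu_b|v_m\rangle=1.$$
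Since $\nu_b\in H_i\otimes H_j$, equation (3) may be applied to $\nu_b$, giving
$$\gamma_0+\sum_k\gamma_k\theta_k(m)=\langle\nu_b|f(\mathbf S_{ij}^2)|v_m\rangle.$$
Bonds carry no spin, so $f(\mathbf S_{ij}^2)v_m=\omega^{\otimes m}\otimes f(\mathbf S^2)\nu_{b-m}$. The overlap of this vector with $\nu_b$ is $\hat f(m)$. QED

**Theorem 3 (The Valence Rule).** *For every state there are random non-negative integers $m_{ij}=m_{ji}$, with $\sum_{j\ne i}m_{ij}\le2s$ for all $i$, such that*
$$\langle f(\mathbf S_{ij}^2)\rangle\le\mathbb E\,\hat f(m_{ij})$$
*simultaneously for all pairs and all admissible $f$.*

**Proof:** Take any numbers $w_{ijk}\ge0$, and put $K=\sum w_{ijk}\Theta_k^{ij}$. Let $\Lambda\ge0$ be the largest eigenvalue of $K$ on $H_1\otimes\dots\otimes H_n$, with eigenvector $\phi$. Choose a bond vector $v$ which maximizes $|\langle v|\phi\rangle|$.

The maximum is positive, and $\phi$ is symmetric in the constituents of each particle. So $v$ has no bond inside a particle. Its bond numbers $m_{ij}$ satisfy $\sum_jm_{ij}\le b$. By (4) and the choice of $v$,
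$$\Lambda\,|\langle v|\phi\rangle|=|\langle Kv|\phi\rangle|\le\sum w_{ijk}\theta_k(m_{ij})\,|\langle v|\phi\rangle|.$$
Thus, in the given state and for all $w\ge0$,
$$\sum w_{ijk}\langle\Theta_k^{ij}\rangle\le\max_m\sum w_{ijk}\theta_k(m_{ij}),$$
where $m$ runs over the finitely many allowed arrays.

By the minimax theorem, there is a single distribution of $m$ for which $\langle\Theta_k^{ij}\rangle\le\mathbb E\,\theta_k(m_{ij})$ for all $i,j,k$. Lemmas 1 and 2 complete the proof. QED

**Remark:** The projector (2) has rank one on the $2k$ constituents involved, and its range is maximally entangled. In a product state, therefore, $\langle\Theta_k\rangle\le2^{-k}=\theta_k(0)$. Hence $\hat f(0)$ is exactly the largest value of $\langle f(\mathbf S_{ij}^2)\rangle$ among separable states.

## 4 ISOTROPIC CORRELATION PROBABILITIES

**Proof of Theorem 1:** A multiplet of total spin $J$ contains one state with zero component along a given axis. By Schur's lemma, its projector averages over all axes to $1/(2J+1)$ on that multiplet. Hence
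$$p_{ij}=\langle f(\mathbf S_{ij}^2)\rangle,\qquad f(t)=(1+4t)^{-1/2},$$
and this $f$ is admissible.

To find $\hat f$, measure $\nu_r$ along an axis at polar angle $\vartheta$. The number of results $+$ among the first $r$ constituents and the number of results $-$ among the others are independent binomial variables. Their parameter $t=\cos^2(\vartheta/2)$ is uniform on $[0,1]$. The two components cancel when the two numbers agree, which has probability
$$\sum_{k=0}^r\binom rk^2\int_0^1t^{2k}(1-t)^{2r-2k}\,dt=\frac{(r!)^2}{(2r+1)!}\sum_{k=0}^r\binom{2k}k\binom{2r-2k}{r-k}=a(r).$$
Thus $\hat f(m)=a(b-m)$, and Theorem 3 gives
$$\frac{p_{ij}-a(b)}{1-a(b)}\le\mathbb E\,g(m_{ij}/b),\qquad g(z)=\frac{a(b-bz)-a(b)}{1-a(b)}.\tag{5}$$
The function $g$ is convex on $[0,1]$, with $g(0)=0$ and $g(1)=1$. If $b=1$, the array $m$ is already a pairing, and the required inequality follows.

For $b\ge2$, it will be checked that $g(\frac12)\le\frac13$, that is,
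$$3a(b/2)\le1+2a(b).$$
For $b=2,3,4$ this reads $2\le\frac{31}{15}$, $\frac{9\pi}{16}\le\frac{67}{35}$ and $\frac85\le\frac{571}{315}$. For $b\ge5$, put $y=a(b/2)\le a(5/2)=\frac{5\pi}{32}<\frac12$. The Cauchy–Schwarz inequality gives $a(b)\ge y^2$, and $1+2y^2-3y=(1-y)(1-2y)>0$.

Now fix $m$. The matrix $(m_{ij}/b)$ has zero diagonal, and its row and column sums are at most one. By the substochastic form of Birkhoff's theorem, it is an average of partial permutation matrices $R$ with zero diagonal. Being symmetric, it is also the average of the matrices $z=(R+R^{T})/2$.

In such a matrix $z$, the entries $1$ form disjoint pairs. The entries $\frac12$ form disjoint paths and cycles on the other particles. Colour the edges of these paths and cycles with three colours so that adjacent edges differ. Keep the pairs with entry $1$, together with one colour class chosen uniformly at random. This random pairing contains $\{i,j\}$ with probability at least $g(z_{ij})$.

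After averaging over $R$, convexity shows that the probability is at least $g(m_{ij}/b)$. Averaging over $m$ and using (5) proves the inequality of the theorem.

By (1), the vectors of normalized positive parts lie in the matching polytope. Conversely, put singlets on the pairs of any given pairing, and leave the other particles maximally mixed. The chosen pairs have $p_{ij}=1$. All other pairs are in product states and have $p_{ij}\le a(b)$. Thus every vertex of the polytope is attained. QED

## 5 SPIN CORRELATION FUNCTIONS

The admissible function $f(t)=s-t/2$ has $\langle f(\mathbf S_{ij}^2)\rangle=x_{ij}$. Since $\langle\nu_r|\mathbf S^2|\nu_r\rangle=r$, it has $\hat f(m)=m/2$. Theorem 3 therefore gives Theorem 2 for $s=\frac12$. For higher spin the argument of Section 4 fails, because $\hat f$ is linear. From now on, $s\ge1$.

For a set $B$ of particles and $k\notin B$, define
$$X_k(B)=s-\sum_{l\in B}x_{kl},\qquad F(B)=s\,\langle s|B|-J_B\rangle,\qquad Y_k(B)=X_k(B)-F(B).$$
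Also put $h_{jk}=s^2-\langle\mathbf S_j\cdot\mathbf S_k\rangle=2s^2+x_{jk}$ for $j\ne k$, and $h_{jj}=0$. If $\alpha$ and $\beta$ are constituents of distinct particles $j$ and $k$, then
$$h_{jk}=4s^2\langle\Pi_{\alpha\beta}\rangle.\tag{6}$$

**Lemma 3.**

*(a) $F(B)\ge0$ and $Y_k(B)\ge0$. In particular, $\sum_{l\ne k}x_{kl}^+\le s$.*

*(b) $\sum_{\{j,k\}\subset B}h_{jk}\le|B|\,F(B)$, and $h_{jk}\le2F(B)$ for all $j,k\in B$.*

*(c) The numbers $\sqrt{h_{jk}}$ satisfy the triangle inequality.*

*(d) For $j,k\notin B$,*
$$\sqrt{Y_k(B)}\le\sqrt{Y_j(B)}+\sqrt{(|B|+1/s)\,h_{jk}}.$$

**Proof:** (a) Clearly $J_B\le s|B|$. For a constituent $\beta$ of $k$, with Pauli operators $\boldsymbol\sigma_\beta$,
$$Y_k(B)=s\langle Z_\beta\rangle,\qquad Z_\beta=1+J_B+\boldsymbol\sigma_\beta\cdot\mathbf S_B.$$
Where $J_B=J$, the eigenvalues of $Z_\beta$ lie in $\{0,2J+1\}$. So $Z_\beta\ge0$. The last claim is $X_k(B)\ge0$ for $B=\{l:x_{kl}>0\}$.

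(b) The operator $Q=s|B|-J_B$ has non-negative integer eigenvalues. Hence
$$\sum_{\{j,k\}\subset B}h_{jk}=\tfrac12\bigl\langle Q\,(2s|B|+1-Q)\bigr\rangle\le s|B|\langle Q\rangle=|B|F(B).$$
For $B'\subset B$, addition of angular momenta gives $J_B\le J_{B'}+s|B\setminus B'|$, so that $F(B')\le F(B)$. Taking $B'=\{j,k\}$ gives the second claim.

(c) As maps from three spin-$\frac12$ spaces to one,
$$\langle\omega_{12}|\otimes I_3+\langle\omega_{23}|\otimes I_1+\langle\omega_{31}|\otimes I_2=0.$$
Apply this identity to the state, using one constituent of each of three particles. Then take norms and use (6).

(d) Assume $j\ne k$, and let $\alpha,\beta$ be constituents of $j,k$. Their exchange is $\tau=1-2\Pi_{\alpha\beta}$, and $Z_\beta=\tau Z_\alpha\tau$. For the state vector $\psi$,
$$\|Z_\alpha^{1/2}\tau\psi\|\le\|Z_\alpha^{1/2}\psi\|+2\|Z_\alpha^{1/2}\Pi_{\alpha\beta}\psi\|.$$
Since $\Pi_{\alpha\beta}\boldsymbol\sigma_\alpha\Pi_{\alpha\beta}=0$,
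$$\Pi_{\alpha\beta}Z_\alpha\Pi_{\alpha\beta}=(1+J_B)\Pi_{\alpha\beta}\le(1+s|B|)\Pi_{\alpha\beta}.$$
Multiply the norm inequality by $\sqrt s$ and use (6). QED

For disjoint sets $A$ and $B$, put
$$\Delta(A,B)=\sum_{k\in A}X_k(B)+\sum_{l\in B}X_l(A).$$

**Lemma 4.** *One always has $\Delta(A,B)\ge s\bigl||A|-|B|\bigr|$. If $|A|=|B|$, and $x_{kl}\ge0$ for some $k\in A\cup B$ and $l\notin A\cup B$, then*
$$\Delta(A,B)\ge\frac{s^2}{2(s+1)}.$$

**Proof:** The two sums defining $\Delta$ are non-negative and differ by $s(|A|-|B|)$. This proves the first claim.

If $|A|=|B|=q$ and $U=A\cup B$, then
$$\Delta(A,B)=2qs(qs+1)+\langle\mathbf S_U^2-\mathbf S_A^2-\mathbf S_B^2\rangle\ge\langle\mathbf S_U^2\rangle.$$
Put $\mathbf C=\mathbf S_k\times\mathbf S_l$ and $\Gamma=\mathbf S_k\cdot\mathbf S_l$. The commutation relations give
$$\sum_{\mu=1}^3[S_U^\mu,C^\mu]=2\mathrm i\,\Gamma,\qquad \mathbf C^2=s^2(s+1)^2-\Gamma^2-\Gamma.$$
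Let $t=-\langle\Gamma\rangle\ge s^2\ge1$. The first identity and the Cauchy–Schwarz inequality give $t^2\le\langle\mathbf S_U^2\rangle\langle\mathbf C^2\rangle$. The second gives
$$\langle\mathbf C^2\rangle\le s^2(s+1)^2-t^2+t\le2s^2(s+1).$$
Hence $\langle\mathbf S_U^2\rangle\ge s^2/(2s+2)$. QED

**Proof of Theorem 2:** It suffices to verify (1) for $z_{ij}=x_{ij}^+/c_s$. The first condition holds by Lemma 3(a). Suppose that the second fails, and let $V$ be a smallest odd set on which it fails.

Let $G$ be the graph on $V$ whose edges are the pairs with $x_{ij}>0$. Write $N_i$ for the set of neighbours of $i$ in $G$, and $D_i=|N_i|$. Put
$$F=\sum_{i\in V}F(N_i),\qquad Y=\sum_{i\in V}Y_i(N_i),\qquad\delta=F+Y=\sum_{i\in V}X_i(N_i).$$
The failure of (1) says that
$$\delta=s|V|-2\sum_{\{i,j\}\in G}x_{ij}<s-(c_s-s)(|V|-1).\tag{7}$$

*Step 1: reduction.* An isolated vertex would contribute $s$ to $\delta$, contrary to (7). If a vertex had a single neighbour $j$, then removing both would remove edges of total excess at most $s$. This would leave a smaller set violating (1). So $D_i\ge2$ for all $i$.

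If $G$ were bipartite, summing Lemma 3(a) over the smaller side would prove (1) for $V$. Hence $G$ has a shortest odd cycle $\mathcal C=(v_t)_{t\in\mathbb Z/L}$, with $L\le|V|$.

*Step 2: short cycles.* By Lemma 3(b), the numbers $h_t=h_{v_{t-1}v_{t+1}}$ satisfy $\sum_th_t\le2\delta$. The vertex $v_{t-1}$ is reached from $v_t$ by $(L-1)/2$ forward steps of length two, and $h_{v_tv_{t-1}}\ge2s^2$. Apply Lemma 3(c) along these steps and sum over $t$:
$$\sqrt2\,sL\le\frac{L-1}2\sum_t\sqrt{h_t}\le\frac{L-1}2\sqrt{2L\delta}.$$
Therefore
$$\delta>\frac{4s^2}{L-1}.\tag{8}$$
In particular,
$$\delta+\frac{|V|-1}{16}>\frac{4s^2}{L-1}+\frac{L-1}{16}\ge s.$$
This contradicts (7) when $c_s=s+\frac1{16}$.

It remains to treat $s\ge8$ and $c_s=s$. Then (7) and (8) force $L-1>32$, so $L\ge35$. In particular, $G$ has no triangles. For each edge the sets $N_i$ and $N_j$ are thus disjoint, and one may define
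$$\Delta_{ij}=\Delta(N_i,N_j),\qquad\Omega=\sum_{\{i,j\}\in G}\frac{\Delta_{ij}}{D_iD_j}.$$

*Step 3: an upper bound for $\Omega$.* By definition,
$$\Omega=\sum_{i\in V}\ \sum_{j,k\in N_i}\frac{F(N_j)+Y_k(N_j)}{D_iD_j}.$$
With these weights, the terms $F(N_j)$ sum to $F$. Likewise, the terms $Y_j(N_j)$ would sum to $Y$. Since $sD_j\ge16$, Lemma 3(b) gives
$$\sum_{i}\sum_{j,k\in N_i}\frac{(D_j+1/s)\,h_{jk}}{D_iD_j}\le\frac{17}{16}\sum_i\frac1{D_i}\sum_{j,k\in N_i}h_{jk}\le\frac{17}8F.$$
Now square Lemma 3(d) and use $(y+z)^2\le\frac{35}9y^2+\frac{35}{26}z^2$. Since $1+\frac{35}{26}\cdot\frac{17}8=\frac{803}{208}<\frac{35}9$, this yields
$$\Omega\le F+\frac{35}9Y+\frac{35}{26}\cdot\frac{17}8F\le\frac{35}9\,\delta.\tag{9}$$

*Step 4: a lower bound for $\Omega$.* First, every vertex has at most two neighbours on $\mathcal C$. For a vertex of $\mathcal C$, a chord would give a shorter odd cycle. For any other vertex, three neighbours would divide $\mathcal C$ into three arcs of length at least two. One arc would be odd, of length at most $L-4$, and would again give a shorter odd cycle.

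Fix $v\in\mathcal C$ and $j\in N_v$. For each $i\in N_j$, the set $N_i\cup N_j$ contains $v$, and contains at most four vertices of $\mathcal C$. Some edge of $\mathcal C$ therefore leaves this set. Put $\kappa=\frac49\le\frac{s}{2s+2}$. Lemma 4 gives
$$\Delta_{ij}\ge s\max\bigl(\kappa,|D_i-D_j|\bigr).$$
It follows that
$$\frac{\Delta_{ij}}{D_iD_j}\ge\frac{\kappa s}{D_j^2}.\tag{10}$$
This is immediate if $D_i\le D_j$. If $D_i>D_j$, use $(D_i-D_j)/D_i\ge1/(D_j+1)\ge\kappa/D_j$.

Next, it will be shown that
$$R_j:=\sum_{i\in N_j}\frac{\Delta_{ij}}{D_iD_j}\ge\frac{\kappa s}{D_v}.\tag{11}$$
If $D_j\le D_v$, sum (10) over $i$. Otherwise, put $\eta=1/D_v-1/D_j\ge1/D_j^2$. The term $i=v$ is at least $s\eta$. Applying (10) to the other terms, and using $\kappa\le\frac12$,
$$\frac{R_j}s\ge\frac\kappa{D_j}-\frac\kappa{D_j^2}+\eta\ge\frac\kappa{D_j}+\kappa\eta=\frac\kappa{D_v}.$$

Sum (11) over all $v\in\mathcal C$ and $j\in N_v$. Each $j$ occurs at most twice, and the non-negative numbers $R_j$, $j\in V$, sum to $2\Omega$. Hence $4\Omega\ge\kappa sL$, that is, $\Omega\ge sL/9$.

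Together with (9), this gives $\delta\ge sL/35\ge s$, which contradicts (7). QED

## 6 A CONTRAST WITH EARLIER APPROACHES

The closest earlier result is that of Bakshi, Basu, Kothari and Li [3], which settled conjectures of Apte, Parekh and Sud [2]. It is the case $s=\frac12$ of Theorems 1 and 2, which coincide for that spin. The formulation through matchings goes back to Lee and Parekh [5] and to [2]. Applied to the constituents, [3] gives the linear case of Theorem 3. For integer $s$, however, that case still allows $x_{ij}=s/2$ on every edge of an odd ring, so it does not give the odd-set inequalities in (1).

For arbitrary spin, the inequality $\sum_lx_{kl}^+\le s$ is Anderson's bound [6]. On its own, it gives Corollary 1 with coefficient $3s/2$. Adding a triangle inequality, in the manner of [5], gives $5s/4$. Theorem 2 lowers this to $s+\frac1{16}$ for every $s\ge1$, and to the optimal $s$ for $s\ge8$. For rotationally invariant states, $x_{ij}/s$ is the relative violation of the local uncertainty relation of Hofmann and Takeuchi [7].

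Other work in higher dimension concerns different observables. Johnson and Viola [8] and Allerstorfer *et al.* [9] obtained exact sharing results for Werner and isotropic states, notably on stars and on complete graphs respectively. Jorquera *et al.* [10] proved a matching bound on all graphs, with a factor $5/4$, for fidelities with maximally entangled states. Such fidelities can miss the correlations considered here. For example, take the invariant state of two spin-1 particles with total spin $0$ or $1$, with probabilities $\frac13$ and $\frac23$. None of its fidelities exceeds the separable level $\frac13$. Yet it has $p=\frac59>a(2)=\frac8{15}$ and $x=\frac13$.

Several tools used above are standard.

- The splitting of spins into constituents joined by bonds is familiar from [11].
- The loop rule and the use of the antiparallel state as a reference vector come from the theory of valence bond states [12, 13]. The same action of singlet projectors is used for Quantum Max Cut in [14].
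- The choice of a largest overlap is Gershgorin's argument.
- Lemma 3(c) is a form of the three-qubit triangle relation; see [8, 15].
- Lemma 4 uses Robertson's uncertainty relation.

Finally, [1] proposes that coupling is the origin of Fermi–Dirac statistics. No such conclusion is drawn here. Indeed, the singlet of two spin-$s$ particles has sign $(-1)^{2s}$ under exchange of the spins, so it is symmetric for integer $s$.

## 7 CONCLUSION

The coupling principle has been established in optimal form for isotropic correlation probabilities, for every spin and every number of particles. It rests on a valence rule, by which a single classical distribution of bonds bounds a whole family of rotationally invariant observables.

The corresponding bound for the Heisenberg antiferromagnet has been obtained with the optimal coefficient for every $s\ge8$. For $1\le s\le\frac{15}2$, the best coefficient is shown to lie between $s$ and $s+\frac1{16}$. Whether it equals $s$ in that range is left open.
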